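\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
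\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\oY}{{\overline Y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Tautological systems of arbitrary orbit closures and Gauss--Manin complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any orbit of any connected linear algebraic group, we show that the Gauss--Manin complex of the orbit map is a direct summand of the derived tautological system with canonical coefficients. It is the whole system if the orbits admit contracting slices. This solves the holonomic rank problem for these systems on Schubert varieties, nilpotent orbit closures and quiver loci. For rational singularities, it also gives mixed Hodge module structures for all rational parameters outside finitely many explicit hyperplanes. The hyperplanes cannot be omitted: we construct a regular holonomic tautological system with integer parameter that is not of geometric origin.
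\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper addresses the question of which tautological systems come from geometry. Let
\[
\rho\colon G\to\GL(V)
\]
be a representation of a connected complex linear algebraic group, not necessarily reductive. Let $\iota\colon Y\hookrightarrow V$ be an orbit, with closure $\oY$ and boundary $\partial Y=\oY\setminus Y$. To a Lie algebra character $\beta\colon\fg\to\C$ one attaches a $\cD_V$-module $\hat\tau(\rho,\oY,\beta)$, whose Fourier--Laplace transform is the \emph{tautological system} of \cite{Hot,LSY}. This module is the top cohomology of the Chevalley--Eilenberg--Euler--Koszul complex $\hat T(\rho,\oY,\beta)$ of \cite{GS}. The \emph{holonomic rank problem} \cite{BHLSY} asks for a topological description of the solutions.

For tori, $\hat T$ is described by direct images in \cite{SW,Rei,Ste}, and the solutions are related to relative homology in \cite{HLYZ,LZ}. The method of \cite{HLYZ} also applies to smooth log homogeneous varieties. For cones over projective homogeneous spaces, the rank problem is solved in \cite{HLZ,GRSSW}, and the complex $\hat T$ is studied by G\"orlach, Reichelt, Sevenheck and Walther \cite{GRSW}. In that case the boundary is a single point. In \cite[Section~3]{GRSW} the authors ask for which orbit closures $\hat T$ is a direct or proper direct image from $Y$. Here we treat this question for general groups and general boundaries.

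\medskip

We need some notation. Write $d_Z=\dim Z$. In Section~\ref{sec:funct} we recall the complex $T(\cF)$ attached to an equivariant sheaf $\cF$; in this notation
\[
\hat T(\rho,\oY,\beta)=T(\cO_\oY\{-\beta\}).
\]
Let $\omega$ be the direct image on $\oY$ of the canonical bundle of a resolution of singularities. If $\oY$ has rational singularities, $\omega$ is its dualizing sheaf. If moreover $\omega\cong\cO_\oY\{-\gamma\}$, then $T(\omega)=\hat T(\rho,\oY,\gamma)$. For an anticanonical cone, $\gamma$ is the parameter that governs the periods of Calabi--Yau hypersurfaces.

Write $Y=G/H$ and choose a finite subgroup $\Gamma\subseteq H$ meeting every component of $H$ \cite[Lemme~5.11]{BS}. For connected $H$ take $\Gamma=1$. Let $a\colon G/\Gamma\to V$ be the orbit map. The \emph{Gauss--Manin complex} is
\[
\cG=a_\dag\,\omega_{G/\Gamma}[d_H].
\]
It underlies a complex of mixed Hodge modules. Put $\delta=\operatorname{trace}\circ\operatorname{ad}\colon\fg\to\C$, which vanishes for reductive $G$.

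\begin{dfn}\label{def:contr}
Let $O\subseteq\oY$ be an orbit and $x\in O$. Put $N_x=T_x\oY/T_xO$, and let $\fu_x$ be the Lie algebra of the unipotent radical of the stabilizer $G_x$.

We call $O$ \emph{attractive} if some cocharacter $\lambda\colon\C^*\to G_x$ has only positive weights on $N_x$. We call $O$ \emph{contractive} if $\lambda$ can be chosen to have, in addition, only negative weights on $\fu_x$.

In the contractive case, replace $\lambda$ by the sum of its Weyl conjugates in a Levi subgroup of $G_x^\circ$. Both sign conditions persist, and $\lambda$ now acts trivially on $\fg_x/\fu_x$. We fix such a cocharacter $\lambda_O$, and let $-w_O\le0$ be the sum of its weights on $\fu_x$.
\end{dfn}

All orbits are contractive in toric varieties, in cones over flag varieties and Schubert varieties, in cones over orbit closures of symmetric subgroups on flag varieties, in nilpotent orbit closures of graded Lie algebras, and in orbit closures of Dynkin quivers (Proposition~\ref{prop:examples}). Our main results are as follows.

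\begin{thm}[see Theorems~\ref{thm:split}, \ref{thm:attr}, \ref{thm:GM}, \ref{thm:param} and~\ref{thm:counter}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every orbit $Y$, the complex $\cG$ is a direct summand of $T(\omega)$. Moreover,
\[
H^0T(\omega)\cong H^0\iota_\dag\omega_Y\oplus\hat\tau_\partial
\]
with $\hat\tau_\partial$ supported on $\partial Y$.
\item Suppose $\oY$ consists of finitely many orbits, all attractive. Then $\hat\tau_\partial=0$. If $\rho(G)$ contains the scalars, let $\partial X\subseteq X\subseteq\PP V$ be the projectivizations of $\partial Y\subseteq\oY$. Then the Fourier--Laplace transform of $H^0T(\omega)$ has, at every $\varphi\in V^\vee$, the solution space
\[
H_{d_X}\big(X\setminus\{\varphi=0\},\ \partial X\setminus\{\varphi=0\};\ \C\big).
\]
\item Suppose $\oY$ consists of finitely many orbits, all contractive. Then $T(\omega)\cong\cG$. If $\oY$ also has rational singularities, then $\hat T(\rho,\oY,\delta)\cong a_+\omega_{G/\Gamma}$, and $\hat T(\rho,\oY,\beta)$ is an iterated direct and proper direct image from $Y$ whenever
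\begin{equation}\label{eq:window}
(\beta-\delta)(\lambda_O)\notin\{1,\dots,w_O\}\qquad\text{for all orbits }O\subseteq\partial Y.
\end{equation}
For rational $\beta$ satisfying \eqref{eq:window}, it underlies a complex of mixed Hodge modules.
\item Condition \eqref{eq:window} cannot be omitted. There is an example with $\oY=V=\C^6$, with finitely many orbits, all contractive, and with integral $\beta$, in which the perverse sheaf of $\hat\tau(\rho,\oY,\beta)$ is not defined over $\overline\Q$.
\end{enumerate}
\end{thm}

Here $\beta$ is \emph{rational} if a nonzero integer multiple of it integrates to a character of $G$. Mixed Hodge modules \cite{Sai} have coefficients in a number field.

Part (1) assumes nothing about the singularities, the stabilizer or the number of orbits, and $T(\omega)$ need not even be holonomic. The Gauss--Manin complex is the $\cD$-module counterpart of the object used in \cite{FHLYZZ} to define $\ell$-adic tautological systems, so parts (1) and (3) also compare the two definitions. For tori all $w_O$ vanish, and (3) recovers Steiner's description of normal GKZ systems as mixed Gauss--Manin systems \cite{Ste}.

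For reductive $G$ and $\oY=V$ we obtain Hodge structures on $\hat\tau$ for all rational $\beta$ (Proposition~\ref{prop:red}). We do not settle the parameters violating \eqref{eq:window} when $G$ is reductive and $\oY$ is singular, and we do not compute Hodge filtrations.

\medskip

The paper is organized as follows. Section~\ref{sec:funct} collects the formal properties of $T$. In Section~\ref{sec:split} we split off $\cG$ by working on a partial compactification of the group instead of the orbit. Section~\ref{sec:loc} controls the boundary orbits through the weights of local cohomology. Section~\ref{sec:hodge} contains the Hodge theoretic consequences and the examples, and Section~\ref{sec:exc} deals with the exceptional parameters.

\section{Functorial properties of derived tautological systems}\label{sec:funct}

The lemmas of this section adapt results of \cite{GS} and \cite[Lemma~3.1, Proposition~4.3]{GRSW} to arbitrary groups and morphisms. We use right $\cD$-modules unless stated otherwise. We write $\DD$ for duality on $D^b_{coh}(\cD)$, and $f_\dag=\DD f_+\DD$.

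Let $Z$ be a smooth $G$-variety. For $\xi\in\fg$, let $\xi_Z$ be the derivation of $\cO_Z$ obtained from the action $(gf)(z)=f(g^{-1}z)$. An \emph{$\cA_Z$-module} is a quasi-coherent $\cO_Z$-module $\cF$ with a $\fg$-action satisfying the Leibniz rule. Equivariant sheaves are examples, and so are the twists $\cF\{\beta\}=\cF\otimes\C_\beta$. The formula
\[
\xi(m\otimes P)=\xi m\otimes P+m\otimes\xi_ZP
\]
defines a $\cD_Z$-linear action of $\fg$ on $\cF\otimes_{\cO_Z}\cD_Z$. We define
\[
T(\cF)=C_\bullet(\fg,\cF\otimes_{\cO_Z}\cD_Z)
\]
to be its Chevalley--Eilenberg chain complex, placed in degrees $\le0$. After side-changing, $T(\cO_\oY\{-\beta\})$ is the complex $\hat T(\rho,\oY,\beta)$ of \cite{GS,GRSW}.

The functor $T$ is exact and commutes with filtered colimits, and it extends to complexes. If $\cF$ is coherent, filter $T(\cF)$ by order, giving $\fg$ degree one. The graded complex is the Koszul complex of the symbols of the $\xi_Z$. Hence $T(\cF)$ has holonomic cohomology if $\cF$ is supported on finitely many orbits. If $G$ is transitive on $Z$, the cohomology modules are vector bundles with connection.

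\begin{lem}\label{lem:push}
Let $f\colon Z\to Z'$ be an equivariant morphism of smooth $G$-varieties. Then $f_+T(\cF)\cong T(Rf_*\cF)$ for every bounded complex $\cF$ of $\cA_Z$-modules.
\end{lem}

\begin{proof}
Since $\cD_{Z\to Z'}=f^*\cD_{Z'}$ is flat over $\cO_Z$, we have
\[
(\cF\otimes_{\cO_Z}\cD_Z)\otimes^{\mathbb L}_{\cD_Z}\cD_{Z\to Z'}=\cF\otimes_{f^{-1}\cO_{Z'}}f^{-1}\cD_{Z'}.
\]
As $f$ is equivariant, $\fg$ acts diagonally on the right hand side. Compute $Rf_*$ with the \v Cech complex of a finite affine cover of $Z$, on which $\fg$ acts, and apply the projection formula.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\cF$ be an equivariant coherent sheaf on $V$, and put $\cF^\vee=R\mathcal Hom_{\cO_V}(\cF,\omega_V)[d_V]$. Then
\[
\DD\,T(\cF\{\beta\})\cong T(\cF^\vee\{-\beta-\delta\})[-d_G].
\]
In particular, if $\oY$ has rational singularities, then $\DD\,\hat T(\rho,\oY,\beta)\cong T(\omega\{\beta-\delta\})[-d_H]$.
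\end{lem}

\begin{proof}
Every equivariant coherent sheaf on $V$ is a quotient of $\cO_V\otimes W$ for a finite-dimensional representation $W$. So $\cF$ has a finite resolution by equivariant vector bundles $\cE$.

We have $\DD(\cE\otimes\cD_V)=(\cE^*\otimes\omega_V)\otimes\cD_V[d_V]$, and $\DD$ sends a differential operator to its adjoint. The adjoint of $\xi$ acting on $\cE\{\beta\}$ is $-\xi$ acting on $(\cE^*\otimes\omega_V)\{-\beta\}$. Thus $\DD$ turns the chain complex into the cochain complex with these coefficients. Now use Poincar\'e duality for Lie algebras,
\begin{equation}\label{eq:PD}
C^\bullet(\fg,M)\cong C_\bullet(\fg,M\otimes\det\fg^*)[-d_G].\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lem:orbit}
Let $O=G/G_x$, and let $\cE$ be an equivariant vector bundle on $O$ with fiber $E$ at $x$. The fiber at $x$ of the connection $H^{-j}T(\cE\{\beta\})$ is, functorially in $E$,
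\[
H_j\big(\fg_x,\ E\otimes\det(\fg/\fg_x)\otimes\C_\beta\big)\cong H^{d_{G_x}-j}\big(\fg_x,\ E\otimes\C_{\beta+\delta}\big).
\]
In particular $H^0T(\omega_O)\cong\omega_O$, and $T(\omega_O)\cong\omega_O$ if $G_x$ is finite.
\end{lem}

\begin{proof}
The terms and the cohomology modules of $T(\cE\{\beta\})$ are $\cO_O$-flat. So the fibers in question are the homology groups of $\fg$ with coefficients in $M=\cE\{\beta\}\otimes_{\cO_O}\cD_O/\cD_O\fm_x$.

An element of $\fg_x$ acts on the class of $1$ in $\cD_O/\cD_O\fm_x$ by its trace on $T_xO=\fg/\fg_x$. This gives a map
\[
U(\fg)\otimes_{U(\fg_x)}\big(E\otimes\det(\fg/\fg_x)\otimes\C_\beta\big)\to M,
\]
which is bijective by the Poincar\'e--Birkhoff--Witt theorem. Shapiro's lemma gives the first expression, and \eqref{eq:PD} for $\fg_x$ gives the second.

Finally, the action map $\omega_O\otimes\cD_O\to\omega_O$ factors through $H^0T(\omega_O)$, and this connection has rank $\dim H_0(\fg_x,\C)=1$.
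\end{proof}

\section{The Gauss--Manin summand}\label{sec:split}

In this section $Y=G/H$ is an arbitrary orbit. We factor the orbit map as $a=\iota\circ q$, where $q\colon G/\Gamma\to Y$ is a fiber bundle with connected fiber $H/\Gamma$.

\begin{thm}\label{thm:split}
The complex $\cG=a_\dag\omega_{G/\Gamma}[d_H]$ is a direct summand of $T(\omega)$ in $D^b_{coh}(\cD_V)$.
\end{thm}

\begin{proof}
Let $Y'\to\oY$ be a projective equivariant resolution of singularities. Embed $G/\Gamma$ as an orbit in a projective space $\PP$. Take the closure of the graph of $q$ in $\PP\times Y'$, and resolve it equivariantly. We obtain a smooth $G$-variety $M$, an open embedding $j\colon G/\Gamma\to M$ whose complement $D$ is a simple normal crossing divisor, and a projective morphism $\pi'\colon M\to Y'$. Let $\pi\colon M\to V$ be the resulting proper map, so that $a=\pi\circ j$.

The fibers of $\pi'$ over $Y$ are smooth compactifications of $H/\Gamma$. They are connected and unirational, so their structure sheaves have no higher cohomology. For a surjection of smooth projective varieties whose general fiber has these two properties, Koll\'ar's theorem \cite[Theorem~7.1]{Kol} states that the higher direct images of $\cO$ vanish. Applying it to a compactification of $\pi'$, we get $R\pi'_*\cO_M=\cO_{Y'}$. Grothendieck duality and Grauert--Riemenschneider vanishing then give $R\pi_*\omega_M[d_H]\cong\omega$. This isomorphism is the trace map, so it is equivariant. By Lemma~\ref{lem:push},
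\[
T(\omega)\cong\pi_+T(\omega_M)[d_H].
\]
Since $\pi_+j_\dag=a_\dag$, it suffices to split off $j_\dag\omega_{G/\Gamma}$ from $T(\omega_M)$.

Let $\cD_M(\log D)\subseteq\cD_M$ be the subalgebra generated by $\cO_M$ and the vector fields tangent to $D$, and put
\[
\cN=\omega_M\otimes_{\cD_M(\log D)}\cD_M.
\]
In local coordinates with $D=\{z_1\cdots z_k=0\}$, the left module corresponding to $\cN$ is
\[
\cD_M/\cD_M(z_1\partial_1,\dots,z_k\partial_k,\partial_{k+1},\dots,\partial_{d_M}).
\]
This is the standard presentation of $j_\dag\cO$. Hence the natural map $j_\dag j^+\cN\to\cN$ is an isomorphism.

The vector fields $\xi_M$ are tangent to $D$. So the projection $\omega_M\otimes_{\cO_M}\cD_M\to\cN$ defines a morphism $\psi\colon T(\omega_M)\to\cN$. By Lemma~\ref{lem:orbit}, $j^+\psi$ is an isomorphism, both sides being $\omega_{G/\Gamma}$.

For any coherent complex $\cM$ with $j^+\cM$ holonomic, dualizing $\DD\cM\to j_+j^+\DD\cM$ gives a natural map $j_\dag j^+\cM\to\cM$. By naturality, the composition
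\[
j_\dag j^+T(\omega_M)\longrightarrow T(\omega_M)\xrightarrow{\ \psi\ }\cN
\]
equals $j_\dag j^+\psi$ followed by $j_\dag j^+\cN\to\cN$. It is therefore an isomorphism, which gives the splitting.
\end{proof}

\begin{cor}\label{cor:H0}
We have $H^0T(\omega)\cong H^0\iota_\dag\omega_Y\oplus\hat\tau_\partial$, where $\hat\tau_\partial$ is the largest quotient of $H^0T(\omega)$ supported on $\partial Y$.
\end{cor}

\begin{proof}
The cohomology of $q_\dag\omega_{G/\Gamma}[d_H]$ in degree $-j$ is a connection with fiber
\begin{equation}\label{eq:fiber}
H_c^{2d_H-j}(H/\Gamma,\C)\cong H_j(H/\Gamma,\C)\cong H_j(H^\circ,\C).
\end{equation}
For $j=0$ this connection is $\omega_Y$. As $\iota_\dag$ is right $t$-exact, $H^0\cG=H^0\iota_\dag\omega_Y$. By Lemmas~\ref{lem:push} and~\ref{lem:orbit}, a complement of this summand vanishes on $V\setminus\partial Y$. Finally, $H^0\iota_\dag\omega_Y$ has no nonzero quotient supported on $\partial Y$.
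\end{proof}

We next determine the solutions that the first summand contributes. The computation is the usual passage from the Fourier to the Radon transform; compare \cite{Rei,HLZ,GRSSW}.

\begin{prop}\label{prop:sol}
Suppose $\rho(G)$ contains the scalars and $Y\neq\{0\}$. Let $\partial X\subseteq X\subseteq\PP V$ be the projectivizations of $\partial Y\subseteq\oY$. Let $\tau$ be the Fourier--Laplace transform of $H^0\iota_\dag\omega_Y$, regarded as a left module. Then for every $\varphi\in V^\vee$,
\[
\Hom_\cD(\tau,\cO^{an}_{V^\vee,\varphi})\cong H_{d_X}\big(X\setminus\{\varphi=0\},\ \partial X\setminus\{\varphi=0\};\ \C\big).
\]
\end{prop}

\begin{proof}
We use left modules. The Fourier--Laplace transform of a monodromic regular holonomic module is regular \cite{Bry}. So formal solutions of $\tau$ converge \cite{KK}, and the left hand side is dual to the fiber of $\tau$ at $\varphi$.

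Let $p$ denote a map to a point. Up to the sign of $\varphi$, this fiber is $H^0p_+(H^0\iota_\dag\cO_Y\otimes e^\varphi)$. On $V$ the functor $p_+$ is right $t$-exact, so we may replace $H^0\iota_\dag\cO_Y$ by $\iota_\dag\cO_Y$.

Let $r\colon L\to\PP V$ be the tautological line bundle, $b\colon L\to V$ the blow-down, and $k\colon L^\times\to L$ the complement of the zero section. Let $\cM$ be the proper direct image of $\cO_{X\setminus\partial X}$ on $\PP V$. Locally on $\PP V$, the complex $r^+\cM\otimes k_\dag\cO_{L^\times}$ is an exterior product, so it is the proper direct image of $\cO_Y$ on $L$. As $b$ is proper, the projection formula gives
\[
p_+(\iota_\dag\cO_Y\otimes e^\varphi)\cong p_+(\cM\otimes^{\mathbb L}\cQ),\qquad\cQ=r_+(k_\dag\cO_{L^\times}\otimes e^\varphi).
\]

On the line, the Fourier--Laplace transform of $\cD/\cD t\partial_t$ is $\cD/\cD\partial_ss=\C[s,s^{-1}]$. Hence $\cQ$ is locally isomorphic to $\cO[\varphi^{-1}]$. Over $\{\varphi\ne0\}$ the function $\varphi$ trivializes $L$, so $\cQ$ is the trivial connection there. Thus $\cQ$ is the direct image of $\cO_{\{\varphi\neq0\}}$.

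The fiber of $\tau$ is therefore the degree zero de Rham cohomology of $\cM$ on $\{\varphi\ne0\}$. This is $H^{d_X}$ of the pair in the statement.
\end{proof}

\section{Localization along the boundary orbits}\label{sec:loc}

From now on $\oY$ consists of finitely many orbits. For an orbit $O\subseteq\partial Y$, put $U_O=V\setminus(\overline O\setminus O)$, and let $\cI$ be the ideal of $O$ in $U_O$. If $\cF$ is equivariant and coherent, then each $\cI^k\cF/\cI^{k+1}\cF$ is an equivariant vector bundle on $O$. We write $\gr_x\cF$ for the direct sum of their fibers at $x\in O$. It is a representation of $G_x$.

The next lemma is a transversal form of the negativity of the $a$-invariant, due to Flenner \cite{Fle} and Watanabe \cite{Wat}.

\begin{lem}\label{lem:weights}
Let $x\in O\subseteq\partial Y$, and let $\lambda\colon\C^*\to G_x$ have only positive weights on $N_x$. Then the weights of $\lambda$ on $\gr_x\cO_\oY$ are $\le0$, and those on $\gr_x\omega\otimes\det(\fg/\fg_x)$ are $<0$.
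\end{lem}

\begin{proof}
The algebra $\gr_x\cO_\oY$ is a quotient of $\operatorname{Sym}N_x^*$. This proves the first claim.

Choose a $\lambda$-stable complement $W$ of $T_xO$ in $V$, and let $W_+\subseteq W$ be its part of positive weight. The scheme $\oY\cap(x+W)$ has tangent space $N_x$ at $x$. So every eigenfunction of weight $\ge0$ that vanishes at $x$ is zero in the local ring at $x$. Consequently this scheme agrees near $x$ with
\[
S=\oY\cap(x+W_+).
\]
The action map $\mu\colon G\times S\to\oY$ is smooth at $(1,x)$. Since $\lambda$ contracts $S$ to $x$, the map $\mu$ is smooth everywhere, and $\mu^{-1}(O)=G\times\{x\}$ as schemes. In particular, $S$ is reduced of pure positive dimension.

Let $\omega_S$ be the direct image of the canonical bundle of a resolution of $S$. Resolutions pull back along the smooth map $\mu$, so adjunction gives a $\lambda$-equivariant isomorphism $\omega|_S\otimes\det(V/W)\cong\omega_S$. By flatness of $\mu$,
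\[
\gr_x\omega\otimes\det(\fg/\fg_x)\cong\bigoplus_k\fm_x^k\omega_S/\fm_x^{k+1}\omega_S.
\]

It remains to show that a nonzero section $m\in\Gamma(S,\omega_S)$ of weight $\ell$ has $\ell<0$. For a bounded neighborhood $B$ of $x$ in $S$, let $I(B)$ be the integral of $|m\wedge\overline m|$ over the smooth part of $B$. It is positive. It is finite because $m$ is regular on the resolution, and for the same reason $I(\lambda(s)B)\to0$ as $s\to0$. But $I(\lambda(s)B)=|s|^{-2\ell}I(B)$, so $\ell<0$.
\end{proof}

\begin{thm}\label{thm:attr}
If every orbit in $\partial Y$ is attractive, then $H^0T(\omega)\cong H^0\iota_\dag\omega_Y$. In particular, this module underlies a mixed Hodge module. If $\rho(G)$ contains the scalars, Proposition~\ref{prop:sol} gives all solutions of its Fourier--Laplace transform.
\end{thm}

\begin{proof}
Suppose $\hat\tau_\partial\ne0$, and let $O$ be an orbit of maximal dimension meeting its support. Remove from $V$ all other orbits of $\oY$ of dimension $\le d_O$. On the remaining open set, $\hat\tau_\partial$ is nonzero and supported in $O$. It is generated by the image of the coherent sheaf $\omega$, so it is a quotient of $H^0T(\omega/\cI^k\omega)$ for some $k$.

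By Lemma~\ref{lem:weights}, $H_0(\fg_x,\gr_x\omega\otimes\det(\fg/\fg_x))=0$. By Lemmas~\ref{lem:push} and~\ref{lem:orbit}, $H^0T(\cI^i\omega/\cI^{i+1}\omega)=0$ for all $i$. Since $H^0T$ is right exact, $H^0T(\omega/\cI^k\omega)=0$, a contradiction.
\end{proof}

\begin{rmk}
Without attractivity, $\hat\tau_\partial$ can be nonzero. Let $G=\C^*\times\SL_n$ act on $\oY=V=\C\oplus\C^n$, where $n\geq2$ and $\C^*$ acts by scalars. The orbit $O=\C^*\times\{0\}$ has stabilizer $\SL_n$, so $H^0T(\omega|_O)\neq0$ by Lemma~\ref{lem:orbit}. This is a quotient of $H^0T(\omega)|_{U_O}$ supported on the boundary.
\end{rmk}

We turn to the full complex. Let $j\colon U_O\setminus O\to U_O$ be the inclusion. A holonomic complex $\cM$ on $V$ is \emph{localized along $O$} if $\cM|_{U_O}\to j_+j^+\cM$ is an isomorphism. It is \emph{colocalized along $O$} if $j_\dag j^+\cM\to\cM|_{U_O}$ is an isomorphism. Duality exchanges these two properties. The following criterion rests on a weight argument for local cohomology, of the kind used in \cite{Tel} and \cite{Ste}.

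\begin{prop}\label{prop:crit}
Let $\cF$ be an equivariant coherent sheaf supported on $\oY$, and let $\lambda$ be a cocharacter of $G_x$ for some $x\in O$. Suppose that $0$ is not an eigenvalue of $d\lambda(1)$ on
\[
\textstyle\bigwedge^\bullet\fg_x\otimes\gr_x\cF\otimes\det(\fg/\fg_x)\otimes\C_\beta.
\]
Then $T(\cF\{\beta\})$ is colocalized along $O$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dual}, we must show that $T(\cF^\vee\{-\beta-\delta\})$ is localized along $O$. By Lemma~\ref{lem:push} applied to $j$, this means that $T\big((R\Gamma_O\cF^\vee)\{-\beta-\delta\}\big)$ is acyclic on $U_O$.

Put $\cB=\mathcal H^{d_V-d_O}_O(\omega_V)$. Since $O$ is smooth,
\[
R\Gamma_O\cF^\vee\cong R\mathcal Hom(\cF,\cB)[d_O].
\]
An equivariant quasi-coherent sheaf supported on $O$ is a union of iterated extensions of vector bundles on $O$. So it vanishes as soon as its stalk at the generic point of $O$ does. At that point $\cB$ is injective, and hence $\mathcal Ext^i(\cF,\cB)=0$ for $i>0$.

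The sheaf $\mathcal Hom(\cF,\cB)$ is the union of the subsheaves $\mathcal Hom(\cF/\cI^k\cF,\cB)$. The annihilator of $\cI$ in $\cB$ is $\omega_O$. So the successive quotients are equivariant subbundles of $(\cI^k\cF/\cI^{k+1}\cF)^*\otimes\omega_O$.

By Lemmas~\ref{lem:push} and~\ref{lem:orbit}, it remains to see that $C_\bullet(\fg_x,E\otimes\C_{-\beta-\delta})$ is acyclic whenever $E$ is a subrepresentation of the dual of a graded piece of $\gr_x\cF$. We have
\[
\textstyle\bigwedge^\bullet\fg_x^*\otimes\C_\delta\cong\bigwedge^\bullet\fg_x\otimes\det(\fg/\fg_x)
\]
as ungraded representations. So the hypothesis implies that $d\lambda(1)\in\fg_x$ acts invertibly on this complex. It also acts null-homotopically, by Cartan's formula. Hence the complex is acyclic.
\end{proof}

\begin{cor}\label{cor:loc}
Let $O\subseteq\partial Y$ be contractive, and put $b=(\beta-\delta)(\lambda_O)\in\C$.
\begin{enumerate}
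\item $T(\omega)$ is colocalized along $O$.
\item $\hat T(\rho,\oY,\beta)$ is colocalized along $O$ unless $b\in\Z_{\le w_O}$.
\item If $\oY$ has rational singularities, then $\hat T(\rho,\oY,\beta)$ is localized along $O$ unless $b\in\Z_{\ge1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The weights of $\lambda_O$ on $\bigwedge^\bullet\fg_x$ are $\le0$, and its weight on $\det(\fg/\fg_x)$ is $\delta(\lambda_O)+w_O$. We combine Proposition~\ref{prop:crit} with Lemma~\ref{lem:weights}.

For $\cO_\oY\{-\beta\}$ the eigenvalues lie in $\Z_{\le w_O}-b$, which gives (2). For $\omega\{\beta-\delta\}$ they lie in $\Z_{<0}+b$. Taking $\beta=\delta$ gives (1), and Lemma~\ref{lem:dual} gives (3).
\end{proof}

Number the orbits $O_0=Y,O_1,\dots,O_r$ by weakly decreasing dimension, and put
\[
U_i=V\setminus(O_{i+1}\cup\dots\cup O_r),\qquad j_i\colon U_{i-1}\hookrightarrow U_i.
\]
Then $U_i\subseteq U_{O_i}$. If $\cM$ is localized or colocalized along each of $O_1,\dots,O_r$, then
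\begin{equation}\label{eq:iter}
\cM\cong j_{r,\star_r}\cdots j_{1,\star_1}(\cM|_{U_0}),
\end{equation}
where $\star_i$ is $+$ or $\dag$ accordingly.

\section{Mixed Hodge module structures}\label{sec:hodge}

In order to use \eqref{eq:iter}, we have to understand the open orbit. There, contractivity is a condition on $H$ alone.

\begin{lem}\label{lem:open}
If $Y$ is contractive, then the natural map $H^\bullet(\fh,\C)\to H^\bullet(\fh,\C[H^\circ])=H^\bullet(H^\circ,\C)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $L\subseteq H^\circ$ be a Levi subgroup containing the image of $\lambda_Y$, with Lie algebra $\mathfrak l$. The weight zero part of $C^\bullet(\fh,\C)$ is $C^\bullet(\mathfrak l,\C)$, and the other weight spaces are acyclic. Also, $L\hookrightarrow H^\circ$ is a homotopy equivalence. So the claim reduces to the reductive group $L$, where it is the theorem of Chevalley and Eilenberg.
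\end{proof}

\begin{thm}\label{thm:GM}
If all orbits in $\oY$ are contractive, then $T(\omega)\cong a_\dag\omega_{G/\Gamma}[d_H]$. If $\oY$ also has rational singularities, then $\hat T(\rho,\oY,\delta)\cong a_+\omega_{G/\Gamma}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:split}, we can write $T(\omega)\cong\cG\oplus\cC$. On $U_0$ all three complexes are direct images of complexes on $Y$ whose cohomology modules are connections. In degree $-j$ the first has rank $\dim H_j(\fh,\C)$ by Lemma~\ref{lem:orbit}, and the second has rank $\dim H_j(H^\circ,\C)$ by \eqref{eq:fiber}. These ranks agree by Lemma~\ref{lem:open}, so $\cC|_{U_0}=0$.

By Corollary~\ref{cor:loc}(1), the summand $\cC$ is colocalized along all boundary orbits. Hence $\cC=0$ by \eqref{eq:iter}. The second claim follows from Lemma~\ref{lem:dual}.
\end{proof}

\begin{rmk}
Assume the hypotheses of the second claim, and let $H$ be connected. The Leray spectral sequence of $a=\iota\circ q$ then relates $\hat T$ to local cohomology along the locally closed set $Y$:
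\[
E_2^{k,\ell}=\mathcal H_Y^{d_V-d_Y+k}(\omega_V)\otimes H^\ell(H,\C)\ \Longrightarrow\ H^{k+\ell-d_H}\hat T(\rho,\oY,\delta).
\]
For Gorenstein cones over flag varieties, the isomorphisms of Theorem~\ref{thm:GM} are stated in \cite{GRSW}. That paper also asserts that $q_+\omega_G$ is the direct sum of its shifted cohomology modules \cite[Lemma~4.1]{GRSW}. We do not use this assertion, and it fails in general. For the quadric cone in $\C^4$ with $G=\C^*\times\SL_2\times\SL_2$, the total Betti numbers of $G$, $Y$ and $H$ are $8$, $4$ and $4$, whereas a splitting would force the first to be the product of the other two.
\end{rmk}

\begin{thm}\label{thm:param}
Suppose that $\oY$ has rational singularities and that all its orbits are contractive. If $\beta$ satisfies \eqref{eq:window}, then $\hat T(\rho,\oY,\beta)$ has the form \eqref{eq:iter}, with
\[
\star_i=\begin{cases}\dag&\text{if }(\beta-\delta)(\lambda_{O_i})\in\Z_{\geq1},\\ +&\text{otherwise.}\end{cases}
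\]
If $\beta$ is moreover rational, then $\hat T(\rho,\oY,\beta)$ underlies a complex of mixed Hodge modules.
\end{thm}

\begin{proof}
The first claim follows from Corollary~\ref{cor:loc}. The functors in \eqref{eq:iter} lift to mixed Hodge modules, so it remains to treat the complex $T(\cO_Y\{-\beta\})$ on $Y$.

A finite connected cover of $G$ changes neither this complex nor contractivity. We may therefore assume that $\chi=\delta-\beta$ is a character of $G$.

For a rational $H$-module $E$, with associated equivariant sheaf $\cE$ on $Y$, put $S(E)=T(\cE\{-\delta\})$. We want to compute $S(\C_\chi)$. By Lemma~\ref{lem:orbit} and passage to colimits, a map $E\to E'$ induces a quasi-isomorphism $S(E)\to S(E')$ if it induces an isomorphism on $H^\bullet(\fh,-)$.

Let $\C_\chi\to I^\bullet$ be an injective resolution by rational $H$-modules. As an $H^\circ$-module, each $I^k$ is a direct summand of a sum of copies of $\C[H^\circ]$. By Lemma~\ref{lem:open}, the inclusion $(I^k)^{H^\circ}\to I^k$ is an isomorphism on $H^\bullet(\fh,-)$. The complex $(I^\bullet)^{H^\circ}$ consists of representations of the finite group $H/H^\circ$, so it is quasi-isomorphic to its cohomology. Therefore
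\[
S(\C_\chi)\cong\bigoplus_kS(E_k)[-k],\qquad E_k=H^k_{rat}(H^\circ,\C_\chi).
\]
The rational cohomology $E_k$ is a subspace of $H^k(\fu,\C_\chi)$, where $\fu$ is the Lie algebra of the unipotent radical of $H$. So it is finite-dimensional, and it vanishes for $k>\dim\fu$.

Since $H^\circ$ acts trivially on $E_k$, the associated bundle $\cL_k$ has a flat connection with finite monodromy, and $\fg$ acts on $\cL_k$ through this connection. Thus $S(E_k)\cong S(\C)\otimes\cL_k$. Moreover, $S(\C)\cong q_+\omega_{G/\Gamma}$ by Theorem~\ref{thm:GM}. We conclude that
\[
T(\cO_Y\{-\beta\})\cong\bigoplus_kq_+\omega_{G/\Gamma}\otimes\cL_k[-k],
\]
and this underlies a complex of mixed Hodge modules.
\end{proof}

We now verify contractivity in the families named in the introduction. The slices that occur are classical: they are those of Kazhdan--Lusztig, of Mars--Springer \cite{MS}, and of Slodowy.

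\begin{prop}\label{prop:examples}
In each of the following cases, $\oY$ has finitely many orbits and all of them are contractive.
\begin{enumerate}
\item $G$ is a torus.
\item $G=\C^*\times G_0$, and $\oY$ is the cone over an equivariantly embedded variety $X$ of one of the following kinds: a flag variety of a reductive group $G_0$; a Schubert variety, with $G_0$ the Borel subgroup; the closure of an orbit of a connected symmetric subgroup $G_0$ on a full flag variety.
\item $\fs=\bigoplus\fs_i$ is a semisimple Lie algebra graded by $\Z$ or $\Z/m$, the group is $G=\C^*\times G_0$ with $\operatorname{Lie}G_0=\fs_0$, and $Y\subseteq\fs_1$ is a nilpotent orbit. The case $m=1$ gives the adjoint nilpotent orbits.
\item $Y$ is an orbit in a representation space of a Dynkin quiver.
\end{enumerate}
\end{prop}

\begin{proof}
Finiteness is well known in each case; for (3) see \cite{Vin}.

(1) The orbits correspond to the faces of the weight cone. Take a cocharacter supporting the face. All $\fu_x$ vanish.

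(2) In each case $G_0$ has a cocharacter with negative weights on its unipotent radical. Adding a large multiple of the scalars shows that the vertex is contractive. For the other orbits it suffices to find a suitable cocharacter fixing a point $x\in X$, and then to correct it by scalars.

For a flag variety $N_x=0$, and the stabilizer is parabolic, so a suitable cocharacter exists. For a Schubert variety, let $x$ be a torus fixed point. The weights of $N_x$ are negative roots and those of $\fu_x$ are positive roots, so a regular antidominant cocharacter works.

For the symmetric subgroup of an involution $\theta$, choose a $\theta$-stable maximal torus in the Borel subgroup $x$. Let $\fn$ be the nilradical of that Borel subgroup, and let $\nu$ be a regular antidominant cocharacter. Both $N_x^*$ and $\fu_x$ are subquotients of $\fn\cap\theta\fn$. The cocharacter $\nu+\theta\nu$ of $G_0$ fixes $x$ and has only negative weights on $\fn\cap\theta\fn$.

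(3) The vertex is contracted by the scalars. Complete a nonzero $x$ to an $\mathfrak{sl}_2$-triple $(x,h,f)$ with $h\in\fs_0$ and $f\in\fs_{-1}$, and put $\lambda(s)=(s^2,s^{-h})$. This fixes $x$. The space $N_x$ embeds in the centralizer of $f$ in $\fs_1$, where $\lambda$ has weights $\ge2$. The algebra $\fu_x$ is the part of the centralizer of $x$ in $\fs_0$ on which $\operatorname{ad}h$ is positive.

(4) Order the indecomposables so that $\Hom(M_i,M_k)=0$ for $i>k$ and $\Ext^1(M_i,M_k)=0$ for $i\le k$. For $x=\bigoplus M_i^{n_i}$, let $\lambda$ act on $M_i^{n_i}$ with weight $-i$. It has weight $i-k$ on $\Hom(M_i,M_k)$ and on $\Ext^1(M_i,M_k)$. So it is negative on $\fu_x=\operatorname{rad}\operatorname{End}(x)$ and positive on $N_x\subseteq\Ext^1(x,x)$.
\end{proof}

\begin{rmk}
The statements about $T(\omega)$ apply to all these examples. The statements about $\hat T(\rho,\oY,\beta)$ need rational singularities. These are known for normal toric varieties, for cones over flag and Schubert varieties \cite[Chapter~3]{BK}, for quivers of types $A$ and $D$ \cite{BZ}, and for normal adjoint nilpotent orbit closures \cite{Pan}. In the last case $\omega$ is generated by the symplectic volume form, so $T(\omega)=\hat T(\rho,\oY,\gamma)$, where $\gamma$ takes the value $d_Y/2$ on the generator of the scalars.
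\end{rmk}

\section{Exceptional parameters}\label{sec:exc}

We use left modules in this section. Fix $c\in\C\setminus\{0,1\}$. On $V=\C^6$, with coordinates $x_1,x_2,x_3,t_1,t_2,t_3$, consider the vector fields
\begin{gather*}
\theta_0=t_1\partial_{t_1}+t_2\partial_{t_2}+t_3\partial_{t_3},\qquad\theta_i=x_i\partial_{x_i}-t_i\partial_{t_i}\quad(i=1,2,3),\\
\eta_{12}=x_2\partial_{t_1}-x_1\partial_{t_2},\qquad\eta_{23}=x_3\partial_{t_2}-x_2\partial_{t_3},\qquad\eta_{13}=x_1\partial_{t_3}-c\,x_3\partial_{t_1}.
\end{gather*}
They span the Lie algebra of a subgroup $G=(\C^*)^4\ltimes\C^3$ of $\GL(V)$, which contains the scalars. The module
\[
\hat\tau_c=\cD_V/\cD_V(\eta_{12},\eta_{23},\eta_{13},\ \theta_0-1,\ \theta_1+1,\ \theta_2+1,\ \theta_3+1)
\]
is $\hat\tau(\rho,V,\beta)$ for a character $\beta$ that integrates to $G$.

\begin{thm}\label{thm:counter}
The group $G$ has $21$ orbits on $V$, all contractive, so the equivariant module $\hat\tau_c$ is regular holonomic. If the perverse sheaf of $\hat\tau_c$ is defined over a subfield $K\subseteq\C$, then $c\in K$.

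In particular, for transcendental $c$ the module $\hat\tau_c$ is not of geometric origin, and it underlies no mixed Hodge module with coefficients in a number field.
\end{thm}

\begin{proof}
We first list the orbits. Put $J=\{i:x_i\ne0\}$. The fields $\eta_{ik}$ translate $t$ by a subspace of $\C^3$ depending on $x$. This subspace is $\C^3$ if $|J|=3$, because the determinant of their coefficients is $(1-c)x_1x_2x_3$. If $|J|\in\{1,2\}$, it is a plane that contains no basis vector $e_i$ with $i\in J$. So there is one orbit with $|J|=3$. For each of the six sets $J$ with $|J|\in\{1,2\}$ there are two orbits, represented by $t=0$ and by $t=e_i$ with $i\in J$. Over $x=0$ there are eight orbits.

A cocharacter of $(\C^*)^4$ scales the $x_i$-direction with some weight $a_i$ and the $t_i$-direction with weight $\kappa-a_i$. It has weight $\kappa-a_i-a_k$ on $\eta_{ik}$. On the open orbit $\fu_x=0$, and the trivial cocharacter works. For the other orbits, use the following values.
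\[
\begin{array}{l|c|l}
\text{orbit}&\kappa&a_k\\ \hline
|J|\in\{1,2\},\ t=e_i&0&0\text{ for }k\in J,\quad1\text{ otherwise}\\
|J|\in\{1,2\},\ t=0&1&0\text{ for }k\in J,\quad2\text{ otherwise}\\
J=\emptyset&3&3\text{ if }t_k\ne0,\quad2\text{ otherwise}
\end{array}
\]
Each of these cocharacters fixes the representative and is positive on the normal space. It is negative on every $\eta_{ik}$, unless $J=\{i,k\}$. In that case $\eta_{ik}$ does not vanish at the representative, so $\fu_x$ lies in the span of the other two. Hence all orbits are contractive.

Next we construct test modules. In one variable, consider the exact sequence
\[
0\to\C[z]\to\C[z,z^{-1}]\to\Delta\to0.
\]
It has a $\Q$-structure on the level of perverse sheaves, which we fix. On $\C^3$, with coordinates $x_1,x_2,x_3$, define two families of exterior products. Let $S_k$ have the factor $\Delta$ in the variable $x_k$ and $\C[z]$ in the other two. Let $Q_\ell$ have the factor $\C[z]$ in the variable $x_\ell$ and $\Delta$ in the other two.

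For $\{i,k,\ell\}=\{1,2,3\}$, the sequence above, taken in the variable $x_i$, gives a $\Q$-rational class $e_{\ell k}\in\Ext^1(Q_\ell,S_k)$. For $u\in\C$, let
\[
0\to S_1\oplus S_2\oplus S_3\to M_u\to Q_1\oplus Q_2\oplus Q_3\to0
\]
be the extension with class $u\,e_{32}+\sum_{(\ell,k)\ne(3,2)}e_{\ell k}$. An automorphism $\sigma$ of the field $\C$ acts on perverse sheaves through their coefficients. Since the $e_{\ell k}$ are rational, $\sigma$ carries the perverse sheaf of $M_u$ to that of $M_{\sigma(u)}$.

The module $M_u$ is $\Z^3$-graded by the eigenvalues of the operators $x_i\partial_{x_i}$. Its component of degree $0$ in $x_\ell$ and $-1$ in the other two variables is a line. It is spanned by the lift $m_\ell$ of $x_i^{-1}x_k^{-1}\in Q_\ell$. With $s_k=x_k^{-1}\in S_k$, we have
\[
x_2m_1=x_1m_2=s_3,\qquad x_3m_2=x_2m_3=s_1,\qquad x_3m_1=s_2,\qquad x_1m_3=u\,s_2.
\]

A morphism $\hat\tau_c\to M_u\boxtimes\C[t_1,t_2,t_3]$ is an element of the target killed by the seven operators. The four Euler equations force it to have the form $\sum b_\ell\,m_\ell\,t_\ell$ with $b_\ell\in\C$. The other three equations read
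\[
b_1=b_2,\qquad b_2=b_3,\qquad u\,b_3=c\,b_1.
\]
So a nonzero morphism exists if and only if $u=c$.

Suppose the perverse sheaf of $\hat\tau_c$ is defined over $K$, and let $\sigma\in\operatorname{Aut}(\C/K)$. Conjugating a nonzero morphism for $u=c$ gives a nonzero morphism for $u=\sigma(c)$. Hence $\sigma(c)=c$ for all such $\sigma$, and so $c\in K$.
\end{proof}

The group in this example is solvable. For reductive groups, no such example exists with $\oY=V$. The proof combines the projectivity of tautological systems in the equivariant category (see \cite{LW,BGR}) with the lifting of projective covers to a mixed category, as in \cite[Section~4.5]{BGS}.

\begin{prop}\label{prop:red}
Let $G$ be reductive with finitely many orbits on $V$. Then $\hat\tau(\rho,V,\beta)$ underlies a mixed Hodge module for every rational $\beta$.
\end{prop}

\begin{proof}
After passing to a finite cover of $G$, we may assume that $\beta$ is integrable. Let $\cC$ be the category of equivariant coherent $\cD_V$-modules. It is a full subcategory of the regular holonomic modules. It has finitely many simple objects $L_1,\dots,L_s$. These are intermediate extensions of connections with finite monodromy, so they underlie pure Hodge modules over some number field.

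The module $\hat\tau(\rho,V,\beta)\in\cC$ represents the functor of semi-invariant global sections of a fixed weight. This functor is exact, as $G$ is reductive. So it suffices to lift each indecomposable projective object $P$ of $\cC$.

We lift $M=P/\operatorname{rad}^kP$ by induction on $k$. For $k=1$ it is simple. The module $P/\operatorname{rad}^{k+1}P$ is the universal extension of $M$ by
\[
N=\bigoplus_iL_i\otimes E_i^*,\qquad E_i=\Ext^1_\cC(M,L_i).
\]
Let $\operatorname{act},\operatorname{pr}\colon G\times V\to V$ be the action and the projection. Restriction to $\{1\}\times V$ is an isomorphism of mixed Hodge structures $\Hom(\operatorname{act}^*M,\operatorname{pr}^*M)\to\operatorname{End}(M)$. So the equivariant structure of $M$ is an isomorphism of mixed Hodge modules, and the same holds for $L_i$. Under these identifications, $E_i$ is the kernel of $\operatorname{act}^*-\operatorname{pr}^*$ on $\Ext^1_\cD(M,L_i)$. It is therefore a mixed Hodge substructure.

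Thus $N$ lifts to a mixed Hodge module, and the class of the universal extension is a Hodge class in $\Ext^1_\cD(M,N)$. Every such class comes from an extension of mixed Hodge modules, because $\Ext^2$ vanishes for graded polarizable mixed Hodge structures. This completes the induction. Since $P$ has finite length, $P=P/\operatorname{rad}^kP$ for large $k$.
\end{proof}

\end{document}
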